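\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Spectral Ricci lower bounds]
{A critical constant for spectral Ricci lower bounds on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study which closed $n$-manifolds carry metrics with a given lower bound for the first eigenvalue $\lambda_\gamma$ of $-\gamma\Delta+\Ric$. For $n\geq5$ and $\gamma>\frac{4}{n-2}$, we prove that every closed simply connected manifold has a metric with $\lambda_\gamma>0$, and that the supremum of $\lambda_\gamma\Vol^{2/n}$ is a nonnegative homotopy invariant. The constant $\frac4{n-2}$ in the second statement is optimal for $n\geq7$: we show that Gromov's bound for the simplicial volume holds under a lower bound for $\lambda_\gamma$ exactly when $\gamma\leq\frac4{n-2}$.
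\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq3$, and let $\rho_g(x)$ be the least eigenvalue of its Ricci tensor at $x$. For a constant $\gamma\geq0$, we are concerned with the first eigenvalue of $-\gamma\Delta+\rho_g$,
\begin{equation}\label{eig}
\lambda_\gamma(g)=\inf_{\varphi\not\equiv0}
\frac{\int_M\left(\gamma|\nabla\varphi|^2+\rho_g\varphi^2\right)}{\int_M\varphi^2}.
\end{equation}
It is nondecreasing in $\gamma$, and $\lambda_0(g)=\min\rho_g$. Thus a lower bound for $\lambda_\gamma$ is a weak form of a lower bound for the Ricci curvature.

Such bounds arise in the Bochner technique, see Elworthy-Rosenberg \cite{ER} and Carron-Rose \cite{CR}, and in the stable Bernstein problem, see Chodosh-Li-Minter-Stryker \cite{CLMS}. Several classical comparison theorems are now known under these bounds, each in an optimal range of $\gamma$. Antonelli-Pozzetta-Xu \cite{APX} obtained a splitting theorem for $\gamma<\frac4{n-1}$. Antonelli-Xu \cite{AX1} proved that if $0\leq\gamma\leq\frac{n-1}{n-2}$ and $\lambda_\gamma(g)>0$, then $\pi_1(M)$ is finite and
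\begin{equation}\label{AX}
\lambda_\gamma(g)\Vol(g)^{\frac2n}\leq(n-1)|\Sp^n|^{\frac2n},
\end{equation}
with equality only for round spheres. For $\gamma>\frac{n-1}{n-2}$, they showed in \cite{AX2} that positivity is preserved by connected sums.

This leaves the existence problem. In the range of \eqref{AX}, which manifolds admit $\lambda_\gamma>0$? Must they admit positive Ricci curvature, and does almost equality in \eqref{AX} restrict the topology? The following quantity contains all three questions.

\begin{definition}
For a closed connected smooth $n$-manifold $M$, set
$$\Lambda_\gamma(M)=\sup_g\lambda_\gamma(g)\Vol(g)^{\frac2n}\in(-\infty,+\infty],$$
where $g$ runs over all smooth Riemannian metrics on $M$.
\end{definition}

We write $w_i$ for the Stiefel-Whitney classes. Our principal result is the following comparison, in which nothing is assumed about the degree of the map.

\begin{theorem}\label{main}
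Let $n\geq5$ and $\gamma>\frac4{n-2}$, and let $M,N$ be closed connected $n$-manifolds. Suppose that some continuous map $f:N\to M$ is surjective on $\pi_1$ and satisfies $f^*w_i(M)=w_i(N)$ for $i=1,2$. Then
$$\Lambda_\gamma(M)\geq\Lambda_\gamma(N).$$
In particular:

(1) Every simply connected $M$ carries a metric with $\lambda_\gamma>0$. Moreover $\Lambda_\gamma(M)\geq(n-1)|\Sp^n|^{\frac2n}$, with equality if $\gamma\leq\frac{n-1}{n-2}$.

(2) $\Lambda_\gamma(M)\geq0$ for every $M$, with equality if $\pi_1(M)$ is infinite and $\gamma\leq\frac{n-1}{n-2}$.

(3) $\Lambda_\gamma(M)$ depends only on the homotopy type of $M$.
\end{theorem}

The interval $(\frac4{n-2},\frac{n-1}{n-2}]$ is nonempty for $n\geq6$, and it contains $\gamma=1$ for $n\geq7$. In this interval \eqref{AX} is therefore sharp on every simply connected manifold. This includes Hitchin's exotic spheres \cite{Hi}, which have no metric of positive scalar curvature. The geometric step behind Theorem \ref{main} is that a tubular neighborhood can be exchanged for an almost arbitrary manifold.

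\begin{theorem}\label{main-1}
Let $n\geq3$ and $\gamma>\frac4{n-2}$. Let $(N,g)$ be a closed connected $n$-manifold, $S\subset N$ a closed submanifold of codimension $q\geq3$ with trivial normal bundle, and $T$ a closed tubular neighborhood of $S$. Let $W$ be a compact $n$-manifold obtained from a collar of its boundary by attaching handles of index at least $2$. Form $N'=(N\setminus\operatorname{int}T)\cup W$ by means of a diffeomorphism $\partial W\to\partial T$. Then for every $\varepsilon>0$ there is a metric $g'$ on $N'$, equal to $g$ on $N\setminus T$, such that
$$\lambda_\gamma(g')>\lambda_\gamma(g)-\varepsilon,\qquad|\Vol(g')-\Vol(g)|<\varepsilon.$$
Consequently $\Lambda_\gamma(N')\geq\Lambda_\gamma(N)$.
\end{theorem}

Gromov \cite{Gr} proved that a lower bound for the Ricci curvature bounds the simplicial volume $\|M\|$ by the volume, and Gallot \cite{Ga} extended this to integral curvature bounds. By Theorem \ref{main}(2), no spectral version can hold for $\gamma>\frac4{n-2}$. We prove that it does hold for all other $\gamma$.

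\begin{theorem}\label{main-2}
Let $n\geq7$ and $0\leq\gamma\leq\frac4{n-2}$. There is a constant $C$ depending only on $n$ such that every closed connected oriented $n$-manifold $(M,g)$ satisfies
$$\|M\|\leq C\max\{-\lambda_\gamma(g),0\}^{\frac n2}\Vol(g).$$
In particular $\Lambda_\gamma(M)<0$ if $M$ is hyperbolic. Hence the range of $\gamma$ in Theorem \ref{main} is optimal for $n\geq7$.
\end{theorem}

For assertion (1) of Theorem \ref{main} taken alone, our range is optimal up to the factor $\frac{n-1}n$. Indeed the scalar curvature is at least $n\rho_g$. So if $\lambda_\gamma(g)>0$ and $\gamma\leq\frac{n-1}n\cdot\frac4{n-2}$, then the conformal Laplacian is positive and $M$ admits positive scalar curvature. This is impossible for some simply connected manifolds whenever $n\equiv0,1,2,4\pmod 8$, see \cite{Hi}. We do not decide whether (1) holds in the short interval between the two constants.

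For comparison, Antonelli-Li-Sweeney \cite{ALS} showed that for manifolds with mean convex boundary, $n\neq4$ and $\gamma\leq\frac{n-1}{n-2}$, spectral positivity gives no more manifolds than pointwise positivity. For spectral bounds on the scalar curvature we refer to B\"ar-Dahl \cite{BD} and Antonelli-Frenck-Hanke \cite{AFH}. A different relaxation of positive Ricci curvature is given by the Bakry-\'Emery tensor, for which Reiser-Tripaldi \cite{RT} proved surgery theorems and Li \cite{Li} treated homotopy spheres.

The passage from Theorem \ref{main-1} to Theorem \ref{main} follows the bordism method of Gromov-Lawson \cite{GL}, which Petean \cite{Pe} applied to the Yamabe invariant. The new point is that Theorem \ref{main-1} can change the bordism class. After a conformal change, our condition becomes the positivity of a trace-modified Hessian with gradient terms, resembling those in Gursky-Viaclovsky \cite{GV}. The gradient term is positive in all directions exactly when $\gamma>\frac4{n-2}$. We take a large multiple of a Morse function as conformal factor, a device also used by Yuan \cite{Yu}, and repair the critical points with a model built on Hamilton's cigar \cite{Ha}. Theorem \ref{main-2} combines Gromov's smoothing inequality with a drift heat flow. Its algebraic part is modeled on refined Kato inequalities for $p$-harmonic maps, for which see \cite{MM}.

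Section 2 collects the formulas and the known results that we use. Section 3 contains the constructions for $\gamma>\frac4{n-2}$ and the proof of Theorem \ref{main-1}. In Section 4 we prove an integral estimate at $\gamma=\frac4{n-2}$, and then deduce Theorems \ref{main-2} and \ref{main}.

\section{Preliminaries}

Throughout the paper $m=n-2$. For a metric $g$ and a smooth function $\psi$, put
$$\cR(g,\psi)=\Ric_g-\gamma\left(\Delta_g\psi+|\nabla\psi|_g^2\right)g.$$

\begin{proposition}\label{super}
Let $(M,g)$ be closed and connected, and $\gamma>0$. Then $\lambda_\gamma(g)>\lambda$ if and only if $\cR(g,\psi)>\lambda g$ for some $\psi\in C^\infty(M)$.
\end{proposition}

\begin{proof}
Suppose $\lambda_\gamma(g)>\lambda$. Choose a smooth function $\rho'\leq\rho_g$ so close to $\rho_g$ that the first eigenvalue of $-\gamma\Delta+\rho'$ exceeds $\lambda$, and let $e^\psi$ be a first eigenfunction. The converse follows from
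$$\int_M(\Delta\psi+|\nabla\psi|^2)\varphi^2
=\int_M|\varphi\nabla\psi-\nabla\varphi|^2-\int_M|\nabla\varphi|^2.\qedhere$$
\end{proof}

We introduce the constants
$$s=\frac{\gamma m}2-1,\qquad c=m\left(\frac{\gamma m}4-1\right).$$
Both are positive when $\gamma>\frac4{n-2}$. For a metric $h$ and a function $u$ on an $n$-manifold, define
$$A(h,u)=\Ric_h+m\nabla^2u-s(\Delta u)h+c|\nabla u|^2h,$$
where all derivatives refer to $h$. This tensor is unchanged if $h$ is multiplied by a positive constant, or if a constant is added to $u$.

\begin{proposition}\label{conf}
If $g=e^{-2u}h$ and $\psi-\frac m2u$ is constant, then
$$\cR(g,\psi)=A(h,u)+m\,du\otimes du\geq A(h,u).$$
\end{proposition}

\begin{proof}
The standard formulas for a conformal change give
\begin{align*}
\Ric_g&=\Ric_h+m\nabla^2u+m\,du\otimes du+(\Delta u-m|\nabla u|^2)h,\\
\left(\Delta_g\psi+|\nabla\psi|^2_g\right)g&=\left(\frac m2\Delta u-\frac{m^2}4|\nabla u|^2\right)h.\qedhere
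\end{align*}
\end{proof}

On a cylinder, the slope of $u$ can be made as large as we please.

\begin{proposition}\label{slope}
Let $\gamma>\frac4{n-2}$ and $h=dt^2+h_\Sigma$ on $\R\times\Sigma$. Suppose that $\Ric_h+cy_0^2h\geq2\kappa h$ for some constants $y_0,\kappa>0$. Then for each $y\geq y_0$ there is a smooth function $u(t)$, with $u'=y_0$ for $t\leq0$ and $u'=y$ for large $t$, such that $A(h,\pm u)\geq\kappa h$.
\end{proposition}

\begin{proof}
We have $A(h,\pm u)\geq\Ric_h+\left(c(u')^2-(m+s)|u''|\right)h$. It suffices to take $0\leq u''\leq\frac\kappa{m+s}$.
\end{proof}

Next we recall two facts from differential topology. Given a fibration $B\to BO$, a $B$-manifold is a manifold together with a lift to $B$ of the classifying map of its stable normal bundle.

\begin{proposition}\label{top}
Let $V$ be a compact manifold of dimension $d\geq5$.

(1) Suppose that $V$ is a $B$-manifold, where $B$ is connected and has finite skeleta up to homotopy. Then finitely many surgeries in the interior of $V$, compatible with the $B$-structure, make the map to $B$ $[\frac d2]$-connected.

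(2) Suppose that $V$ is connected, $\partial_-V$ is a component of $\partial V$, and $(V,\partial_-V)$ is $r$-connected with $r\leq d-4$. Then $V$ has a handle decomposition relative to $\partial_-V$ without handles of index at most $r$. It can be obtained from any given decomposition in such a way that all new handles have index at most $r+2$.
\end{proposition}

\begin{proof}
For (1), see Corollary 1 in \cite{Kr}. For (2), see Theorem 3 in \cite{Wa} and its proof, in which a handle of index $i$ is traded for one of index $i+2$.
\end{proof}

Finally we state Gromov's smoothing inequality in the form that we need.

\begin{proposition}\label{smooth}
Let $(M,g)$ be closed, connected and oriented, with universal cover $\widetilde M$ and deck group $\pi$. Let $v>0$ be a smooth function on $\widetilde M$ with $\sum_{\sigma\in\pi}v\circ\sigma=1$ and $|\nabla^kv|\leq C_kv$ for all $k$. Then
$$\|M\|\leq n!\int_M\Big(\sum_{\sigma\in\pi}|\nabla(v\circ\sigma)|\Big)^n.$$
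\end{proposition}

\begin{proof}
Apply Section 2.4 of \cite{Gr} to the smoothing operator $x\mapsto\sum_\sigma v_\sigma(x)\delta_{\sigma o}$, where $v_\sigma=v\circ\sigma^{-1}$ and $o\in\widetilde M$ is fixed. Explicitly, the class on $M$ of a bounded alternating invariant cocycle $\alpha$ on $\pi^{n+1}$ is represented by the form
$$\sum\alpha(\sigma_0,\dots,\sigma_n)\,v_{\sigma_0}\,dv_{\sigma_1}\wedge\cdots\wedge dv_{\sigma_n},$$
and one uses the duality between $\|M\|$ and bounded cohomology.
\end{proof}

\section{Constructions above the critical constant}

In this section $\gamma>\frac4{n-2}$. We fix a smooth function $\zeta:\R\to[0,1]$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. We begin with a model for a critical point of index $j\geq2$.

\begin{lemma}\label{model}
Let $2\leq j\leq n$, and write $(x,z)\in\R^j\times\R^{n-j}$. There are a constant $\eta>0$, a metric $h$ and a function $u$ on $\R^n$ such that $A(h,u)>0$ everywhere and, outside a compact set,
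$$h=dx^2+dz^2,\qquad u=-|x|^2+\eta|z|^2.$$
\end{lemma}

\begin{proof}
\textbf{Step 1}: We find a metric $h_1$ and a function $\phi$ on $\R^j$, equal to $dx^2$ and $|x|^2$ outside a compact set, such that for some $\kappa>0$
\begin{equation}\label{mod1}
A(h_1+dz^2,-\phi)\geq\kappa(h_1+dz^2).
\end{equation}

In polar coordinates on $\R^j$, start with
$$h_1=dr^2+\tanh^2r\,g_{\Sp^{j-1}},\qquad\phi=\frac2m\log\cosh r.$$
The radial sectional curvatures equal $2\sech^2r$, and the others are nonnegative. Since $j\geq2$, we get $\Ric_{h_1}\geq2\sech^2r\,h_1=m\nabla^2\phi$. Hence
$$A(h_1+dz^2,-\phi)\geq\left(\frac{2sj}m\sech^2r+\frac{4c}{m^2}\tanh^2r\right)(h_1+dz^2),$$
and the coefficient has a positive lower bound.

As $r\to\infty$, the functions $\tanh r-1$ and $\phi-\frac2m(r-\log2)$ tend to zero with all their derivatives. We cut them off far from the origin. Then \eqref{mod1} still holds for some $\kappa>0$, and the end is the cylinder $dr^2+g_{\Sp^{j-1}}$ with $\phi'=\frac2m$. The product of this cylinder with $\R^{n-j}$ has nonnegative Ricci curvature. By Proposition \ref{slope}, for any $y\geq\frac2m$ we may arrange that $\phi'=y$ for large $r$, keeping \eqref{mod1}.

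To open the cylinder, fix smooth functions $\widehat b>0$ and $\widehat\phi$ on $\R$ with $\widehat\phi'\geq1$ and
$$(\widehat b,\widehat\phi)=(1,r)\quad\mbox{for }r\leq0,\qquad
(\widehat b,\widehat\phi)=(r,r^2)\quad\mbox{for }r\geq2.$$
For the metric $\widehat h=dr^2+\widehat b^2g_{\Sp^{j-1}}$, both $\Ric_{\widehat h}$ and $\nabla^2\widehat\phi$ are bounded. Therefore
$$A(\widehat h+dz^2,-y\widehat\phi)\geq(cy^2-Cy-C)(\widehat h+dz^2).$$
Choose $y$ so large that the coefficient is positive. Glue the two pieces along their cylindrical parts, adding a constant to $\phi$ on the first piece, and multiply the metric by $y$. After a radial diffeomorphism of $\R^j$ we obtain the required pair.

\textbf{Step 2}: If $j=n$ we are done. Otherwise choose $\eta>0$ with $2sn\eta<\kappa$. By \eqref{mod1},
\begin{equation}\label{mod2}
A(h_1+dz^2,-\phi+\eta|z|^2)\geq\left(\kappa-2s(n-j)\eta\right)(h_1+dz^2)>0.
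\end{equation}
For $R\geq1$ put $\chi=\zeta(|z|-R)$ and
$$h=\chi h_1+(1-\chi)dx^2+dz^2,\qquad u=-\chi\phi-(1-\chi)|x|^2+\eta|z|^2.$$
This pair has the stated form outside a compact set. It agrees with the pair in \eqref{mod2} unless $|z|\geq R$ and $x$ lies in a fixed compact set. In that region,
$$|\Ric_h|\leq C,\qquad|\nabla^2u|\leq C|z|,\qquad|\nabla u|\geq2\eta|z|-C,$$
with $C$ independent of $R$. So for large $R$ the term $c|\nabla u|^2h$ dominates there, and $A(h,u)>0$.
\end{proof}

\begin{lemma}\label{fill}
Let $W$ be as in Theorem \ref{main-1}, and let $h_\Sigma$ be a metric on $\Sigma=\partial W$ with $\Ric_{h_\Sigma}>-c\,h_\Sigma$. Then there are a metric $h$ and a function $u$ on $W$ with $A(h,u)>0$, such that $h=dt^2+h_\Sigma$ and $u=t$ near $\Sigma$. Here $t\geq0$ is a collar coordinate.
\end{lemma}

\begin{proof}
Choose a Morse function $F$ on $W$ with $F=t$ near $\Sigma$, all of whose critical points have index at least $2$. Around a critical point $p$ of index $j$, choose a small coordinate ball in which
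$$F=F(p)-|x|^2+\eta|z|^2,$$
with $\eta$ given by Lemma \ref{model}. Fix a metric $h_0$ which is Euclidean in these balls and equals $dt^2+h_\Sigma$ near $\Sigma$.

Outside the balls $|\nabla F|$ has a positive lower bound. Hence $A(h_0,yF)>0$ there for all large $y$. In each ball we use instead the pair of Lemma \ref{model}, pulled back by $(x,z)\mapsto\sqrt y\,(x,z)$, with the metric divided by $y$ and the constant $yF(p)$ added to the function. This pair has $A>0$, and it coincides with $(h_0,yF)$ outside a ball of radius $Cy^{-1/2}$.

For large $y$ we thus obtain a smooth pair on $W$ with $A>0$, equal to $(dt^2+h_\Sigma,yt)$ near $\Sigma$. Finally we lengthen the collar by a cylinder on which the slope passes from $1$ to $y$. This is possible by Proposition \ref{slope}.
\end{proof}

The next lemma shrinks the submanifold $S$ to the tip of a cone.

\begin{lemma}\label{cone}
Let $N,g,S$ be as in Theorem \ref{main-1}, let $r$ be the distance to $S$, and let $\lambda<\lambda_\gamma(g)$. For every $\varepsilon>0$ there are a metric $g'$ and a function $\psi'$ on $N\setminus S$ with the following properties.

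(1) $\cR(g',\psi')>\lambda g'$ and $g'\leq2g$ everywhere, and $g'=g$ on $\{r\geq\varepsilon\}$.

(2) For small $r$, we have $g'=dr^2+r^2h_\Sigma$ and $\psi'+\frac m2\log r$ is constant. Here $h_\Sigma$ is a metric on $\Sigma=S\times\Sp^{q-1}$ with $\Ric_{h_\Sigma}>-c\,h_\Sigma$.
\end{lemma}

\begin{proof}
Using an orthonormal normal frame and the exponential map, identify a neighborhood of $S$ with a neighborhood of $S\times\{0\}$ in $S\times\R^q$. Let $g_S$ be the induced metric on $S$, and let
$$g_0=dr^2+g_S+r^2g_{\Sp^{q-1}}$$
be the product metric. Then $g-g_0$ is smooth and vanishes along $S$. Put $k=n-q$ and $\beta=\frac{q-2}2>0$, so that $\Delta_{g_0}r^{-\beta}=-\beta^2r^{-\beta-2}$.

\textbf{Step 1}: We make the metric equal to $g_0$ near $S$.

Let $L=-\gamma\Delta_g+\rho_g-\lambda$. By Proposition \ref{super} there is a smooth $w>0$ on $N$ with $Lw>0$. Since
$$Lr^{-\beta}=\gamma\beta^2r^{-\beta-2}(1+O(r)),$$
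we can fix a small $r_0<\varepsilon$ such that $Lr^{-\beta}>0$ for $r\leq r_0$. Then we fix $\delta>0$ so small that
$$L\left(w+\delta\zeta(r/r_0)r^{-\beta}\right)>0\quad\mbox{on }N\setminus S.$$
For $r_1<\frac{r_0}2$, set
$$g_1=g+\zeta(r/r_1)(g_0-g),\qquad
w_1=\left(1-\zeta(r/r_1)\right)w+\delta\zeta(r/r_0)r^{-\beta}.$$
Nothing has changed for $r\geq2r_1$. For $r\leq2r_1$ we have, in product coordinates,
$$|g_1-g_0|\leq Cr,\qquad|\partial g_1|\leq C,\qquad|\partial^2g_1|\leq Cr^{-1},$$
and $|\Delta_{g_1}((1-\zeta(r/r_1))w)|\leq Cr^{-2}$, with $C$ independent of $r_1$. Hence, uniformly on $\{0<r\leq2r_1\}$ as $r_1\to0$,
$$r^2\cR(g_1,\log w_1)=\left(\gamma\beta^2+o(1)\right)g_1.$$
So for small $r_1$ the pair $(g_1,\log w_1)$ satisfies (1). For $r\leq r_1$ it equals $(g_0,\log\delta-\beta\log r)$.

\textbf{Step 2}: We compute $\cR$ for
$$g'=dr^2+a(r)^2g_S+b(r)^2g_{\Sp^{q-1}},\qquad\psi'=\psi(r).$$
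Let a dot denote $r\frac d{dr}$, and put
$$\sigma=\frac{\dot a}a,\qquad\tau=\frac{\dot b}b,\qquad P=k\sigma+(q-1)\tau-1.$$
The Ricci tensor is block diagonal. On unit vectors in the radial direction, tangent to $S$, and tangent to $\Sp^{q-1}$, the values of $r^2\Ric_{g'}$ are respectively
\begin{gather*}
k(\sigma-\sigma^2-\dot\sigma)+(q-1)(\tau-\tau^2-\dot\tau),\\
-\dot\sigma-\sigma P+O\Big(\frac{r^2}{a^2}\Big),\qquad
-\dot\tau-\tau P+(q-2)\frac{r^2}{b^2}.
\end{gather*}
We always choose $\dot\psi=-\frac P2$. Then
$$r^2\left(\Delta\psi+|\nabla\psi|^2\right)=\ddot\psi+P\dot\psi+\dot\psi^2=-\frac{P^2}4-\frac{\dot P}2.$$
Thus, up to errors $O(|\dot\sigma|+|\dot\tau|+r^2/a^2)$, the eigenvalues of $r^2\cR(g',\psi')$ are
\begin{equation}\label{three}
\begin{gathered}
\frac{\gamma P^2}4+k\sigma(1-\sigma)+(q-1)\tau(1-\tau),\\
\frac{\gamma P^2}4-\sigma P,\qquad
\frac{\gamma P^2}4-\tau P+(q-2)\frac{r^2}{b^2}.
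\end{gathered}
\end{equation}
Let $\kappa=\frac\gamma4-\frac1m>0$. We claim that these three numbers are at least $\kappa$ in each of the following cases.

Case 1: $\sigma=0$, $1\leq\tau\leq\tau_1$ and $b\leq r$, where $\tau_1>1$ is close to $1$.

At $\tau=1$ we have $P=q-2$. If $r/b$ is replaced by its lower bound $1$, all three numbers then equal $\frac{\gamma(q-2)^2}4>\kappa$. The claim follows by continuity.

Case 2: $0\leq\sigma\leq1$, $\tau=1$ and $b\leq r/\sqrt m$.

Here $P=q-2+k\sigma$. Since $q-2+k=m$, we have $1\leq P\leq m$ and $P\geq m\sigma$. So the first and third numbers are at least $\frac\gamma4$, and the second is at least $\kappa P^2$.

\textbf{Step 3}: We start at a small radius $r_2<r_1$ with the pair of Step 1, for which $a=1$, $b=r$ and $(\sigma,\tau)=(0,1)$. We continue it towards $r=0$ by prescribing $\sigma$ and $\tau$ as smooth functions of $\log r$.

First keep $\sigma=0$, raise $\tau$ to $\tau_1$, keep it there until $b\leq r/\sqrt m$, and lower it to $1$ again. Then keep $\tau=1$ and raise $\sigma$ to $1$. From there on let $\sigma=\tau=1$. We make all changes so slowly that $|\dot\sigma|+|\dot\tau|$ is as small as we wish.

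As $r$ decreases, none of $a$, $b/r$ and $r/a$ increases. Hence $g'\leq g_0\leq2g$ and $r/a\leq r_2$. By Step 2, if $r_2$ is small then
$$\cR(g',\psi')\geq\frac\kappa{2r^2}g'>\lambda g'\quad\mbox{for }r\leq r_2.$$
In the last region $a=Kr$ and $b=\alpha r$, with constants $K\geq r_2^{-1}$ and $\alpha>0$, and $\dot\psi=-\frac m2$. So (2) holds with $h_\Sigma=K^2g_S+\alpha^2g_{\Sp^{q-1}}$, because $\Ric_{h_\Sigma}\geq-Cr_2^2h_\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
Apply Lemma \ref{cone} with $\lambda=\lambda_\gamma(g)-\varepsilon$ in a small neighborhood of $S$ contained in $T$. Since $g'\leq2g$, we may assume that the volume changes by less than $\frac\varepsilon2$. With $t=-\log r$, the end of $N\setminus S$ has the form
$$g'=e^{-2t}(dt^2+h_\Sigma),\qquad\psi'=\frac m2t+c_0.$$
Let $(h,u)$ be the pair on $W$ given by Lemma \ref{fill} for this metric $h_\Sigma$. For large $t_1$, remove $\{t>t_1\}$ and glue in $W$ with
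$$g'=e^{-2(u+t_1)}h,\qquad\psi'=\frac m2(u+t_1)+c_0.$$
The result is a smooth pair on $N'$. As $W$ is compact, $A(h,u)\geq\kappa e^{-2u}h$ for some $\kappa>0$ independent of $t_1$. By Proposition \ref{conf},
$$\cR(g',\psi')\geq\kappa e^{2t_1}g'>\lambda g'\quad\mbox{on }W$$
when $t_1$ is large. Hence $\lambda_\gamma(g')>\lambda$ by Proposition \ref{super}. The volumes of $W$ and of the removed part tend to zero as $t_1\to\infty$.
\end{proof}

\section{Integral estimates at the critical constant}

We now take $\gamma=\frac4m$ and $n\geq7$, and return to Theorem \ref{main} at the end of the section. Let $(M,g)$ be closed and connected, and let $\lambda<\lambda_\gamma(g)$. Take $\psi$ from Proposition \ref{super} and put $\xi=\frac2m\nabla\psi$. Then
\begin{equation}\label{rho}
\rho_g\geq\lambda+2\dv\xi+m|\xi|^2.
\end{equation}
We fix the constants
$$(\tau,\beta)=\Big(\frac4{n+2},1\Big)\quad\mbox{if }n\geq8,\qquad
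(\tau,\beta)=\Big(\frac12,\frac35\Big)\quad\mbox{if }n=7,$$
and set
$$\theta=1-\tau,\qquad\delta=\frac{(2-\tau)^2}n-\tau^2.$$
Thus $\delta=\frac{4(n-4)}{(n+2)^2}$ for $n\geq8$, and $\delta=\frac1{14}$ for $n=7$. These constants are chosen for the following inequality.

\begin{lemma}\label{alg}
For all real numbers $X_0,Y,Y_0,Z$,
\begin{align*}
Q:={}&\frac1n(Z-\theta X_0-mY)^2+(\tau X_0+\beta Y_0)Z+\tau\theta X_0^2\\
&-4\theta X_0Y-2Y^2+m(Y-Y_0)^2\geq0.
\end{align*}
\end{lemma}

\begin{proof}
Put $x=\tau X_0$. The minimum of $Q$ over $Z$ is
\begin{align*}
Q_0={}&(x+\beta Y_0)(\theta X_0+mY)-\frac n4(x+\beta Y_0)^2+\theta X_0x\\
&-4\theta X_0Y-2Y^2+m(Y-Y_0)^2.
\end{align*}

Case 1: $n\geq8$. Then $\theta X_0=\frac m4x$, and
$$Q_0=\frac{m-2}4x^2-\frac{m+4}4xY_0+(m-2)Y^2-mYY_0+\frac{3m-2}4Y_0^2.$$
Minimizing over $x$ and $Y$ gives $Q_0\geq\frac{m(7m-40)}{16(m-2)}Y_0^2$, which is nonnegative since $m\geq6$.

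Case 2: $n=7$. Then $\theta X_0=x$, and
$$Q_0=\Big(\frac x2+Y-\frac32Y_0\Big)^2+2(Y-Y_0)^2+\frac3{25}Y_0^2.\qedhere$$
\end{proof}

Let $\widetilde M$ be the universal cover, with deck group $\pi$ and word length $|\cdot|$. Choose $\vartheta\in C_c^\infty(\widetilde M)$ with $\vartheta\geq0$ and $\sum_\sigma\vartheta\circ\sigma=1$. The function $d=\sum_\sigma|\sigma|\,\vartheta\circ\sigma^{-1}$ has bounded derivatives of every positive order. Since $\pi$ has at most exponential growth, for large $K$ we may define
$$v_0=\frac{e^{-Kd}}{\sum_\sigma e^{-Kd\circ\sigma}}.$$
It satisfies $\sum_\sigma v_0\circ\sigma=1$ and $|\nabla^kv_0|\leq C_kv_0$. Let $v$ be the bounded solution of
\begin{equation}\label{heat}
\partial_tv=\Delta v+\beta\langle\xi,\nabla v\rangle\quad\mbox{on }\widetilde M\times(0,\infty),\qquad v(\cdot,0)=v_0.
\end{equation}
The maximum principle gives $e^{-Ct}v_0\leq v\leq e^{Ct}v_0$. By the interior Schauder estimates, all derivatives of $\log v$ are then bounded on compact subintervals of $t>0$. This justifies the termwise differentiation of all sums below. The function $\sum_\sigma v\circ\sigma$ solves the same equation on $M$ with initial value $1$, so it equals $1$ for all $t$.

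For a tensor field $\Phi$ on $\widetilde M$, define a tensor field on $M$ by
$$\E[\Phi](x)=\sum_{\widetilde x\mapsto x}v(\widetilde x)\Phi(\widetilde x).$$
This is an average with respect to a probability measure on the fiber over $x$. Put
$$\omega=\frac12\nabla\log v,\qquad X=|\omega|^2,\qquad e=\E[X].$$
Then $\nabla\E[\Phi]=\E[\nabla\Phi+2\omega\otimes\Phi]$. Differentiating $\E[1]=1$ twice, and $e$ once, we obtain
\begin{equation}\label{means}
\E[\omega]=0,\qquad\E[\dv\omega]=-2e,\qquad\frac12\nabla e=\E[\nabla_\omega\omega+X\omega].
\end{equation}

\begin{lemma}\label{energy}
For every $t_1>1$,
$$\int_1^{t_1}\int_M\left(\delta e^{\frac n2}+\lambda e^{\frac m2}\right)dt\leq\frac1m\int_Me(\cdot,1)^{\frac m2}.$$
\end{lemma}

\begin{proof}
For $\varepsilon>0$ let
$$e_\varepsilon=e+\varepsilon,\qquad G=e_\varepsilon^{\frac{m-2}2},\qquad
\mu=\frac{\nabla e}{2e_\varepsilon},\qquad J(t)=\frac1m\int_MGe_\varepsilon.$$
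Then $\nabla G=(m-2)G\mu$ and $\nabla(Ge_\varepsilon)=mGe_\varepsilon\mu$. On $\widetilde M$ we introduce
\begin{gather*}
X_0=X-e,\qquad Y=\langle\omega,\mu\rangle,\qquad Y_0=\langle\omega,\xi\rangle,\\
Z=\dv\omega+X+e+(m-2)Y.
\end{gather*}
By \eqref{means},
\begin{equation}\label{zero}
\E[X_0]=\E[Y]=\E[Y_0]=\E[Z]=0.
\end{equation}

\textbf{Step 1}: We show that
\begin{equation}\label{st1}
-J'=\int_MG\Big\{\E\left[|\nabla\omega|^2+\Ric(\omega,\omega)+\beta Y_0Z\right]+(m-2)e_\varepsilon|\mu|^2\Big\}.
\end{equation}

We have $J'=\frac12\int_MG\,\partial_te$, and $\partial_te$ is linear in $\partial_tv$. So the two terms on the right of \eqref{heat} can be treated separately. When $\partial_tv=\Delta v$, Bochner's formula gives
$$(\Delta-\partial_t)(v|\omega|^2)=2v\left(|\nabla\omega|^2+\Ric(\omega,\omega)\right).$$
We sum this over the fibers and use $-\frac12\int_MG\Delta e=(m-2)\int_MGe_\varepsilon|\mu|^2$. This accounts for all terms of \eqref{st1} except the one containing $\beta$.

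For the drift term, note that $e$ is the sum of $|\nabla\sqrt v|^2$ over the fiber. The drift contributes $\beta\sqrt v\,Y_0$ to $\partial_t\sqrt v$, and
$$\dv(G\nabla\sqrt v)=G\sqrt v\,(Z-e).$$
Integrating by parts and using \eqref{zero}, we see that its contribution to $-J'$ is $\beta\int_MG\,\E[Y_0Z]$.

\textbf{Step 2}: We use the curvature assumption. Multiplying \eqref{rho} by $Ge_\varepsilon$ and integrating by parts, we get
$$\int_MGe_\varepsilon\rho_g\geq\int_MGe_\varepsilon\left(\lambda+m|\mu-\xi|^2-m|\mu|^2\right).$$
Moreover $\E[\Ric(\omega,\omega)]\geq e\rho_g$ and $e_\varepsilon|\mu-\xi|^2\geq\E[(Y-Y_0)^2]$. Hence
\begin{equation}\label{st2}
\int_MG\,\E[\Ric(\omega,\omega)]\geq
\int_MG\Big\{\lambda e_\varepsilon-\varepsilon\rho_g+m\E[(Y-Y_0)^2]-me_\varepsilon|\mu|^2\Big\}.
\end{equation}

\textbf{Step 3}: We estimate the term $|\nabla\omega|^2$. A direct computation gives
$$\dv\left(G\,\E[X\omega]\right)=G\Big\{\E\left[2\nabla\omega(\omega,\omega)+X^2+XZ\right]-e^2\Big\}.$$
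Let $H=\nabla\omega+\tau\,\omega\otimes\omega$, which is a symmetric tensor. Adding $\tau$ times the integral of this divergence, we find
\begin{equation}\label{st3}
\int_MG\,\E[|\nabla\omega|^2]=\int_MG\Big\{\E\left[|H|^2+\tau\theta X^2+\tau XZ\right]-\tau e^2\Big\}.
\end{equation}
The tensor $H-\omega\otimes\mu-\mu\otimes\omega$ has trace $Z-\theta X-e-mY$. By the Cauchy-Schwarz inequality,
$$|H|^2-4H(\omega,\mu)+2X|\mu|^2+2Y^2\geq\frac1n(Z-\theta X-e-mY)^2.$$
From \eqref{means} we have $\E[H(\omega,\mu)]=e_\varepsilon|\mu|^2-\theta\E[XY]$. Since $e\leq e_\varepsilon$, it follows that
\begin{equation}\label{kato}
\E[|H|^2]\geq2e_\varepsilon|\mu|^2+\E\Big[\frac1n(Z-\theta X-e-mY)^2-4\theta XY-2Y^2\Big].
\end{equation}

\textbf{Step 4}: We substitute \eqref{st2}, \eqref{st3} and \eqref{kato} into \eqref{st1}. The total coefficient of $e_\varepsilon|\mu|^2$ is
$$(m-2)-m+2=0.$$
This is where the value $\gamma=\frac4m$ enters. Now write $X=e+X_0$. By \eqref{zero}, the terms which are linear in $X_0,Y,Z$ have mean zero. The coefficient of $e^2$ is $\frac{(1+\theta)^2}n+\tau\theta-\tau=\delta$. Therefore
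$$-J'\geq\int_MG\left\{\delta e^2+\lambda e_\varepsilon-\varepsilon\rho_g+\E[Q]\right\},$$
where $Q\geq0$ by Lemma \ref{alg}. We drop $\E[Q]$, integrate over $[1,t_1]$ and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
Since $\lambda_\gamma$ is nondecreasing in $\gamma$, we may assume $\gamma=\frac4m$. Take any $\lambda<\min\{\lambda_\gamma(g),0\}$, and let $I(t_1)$ be the mean value of $\int_Me^{n/2}$ over $[1,t_1]$. Lemma \ref{energy} and H\"older's inequality give
$$\delta I(t_1)\leq|\lambda|\Vol(g)^{\frac2n}I(t_1)^{\frac mn}+O\Big(\frac1{t_1-1}\Big).$$
Hence $\limsup_{t_1\to\infty}I(t_1)\leq(|\lambda|/\delta)^{\frac n2}\Vol(g)$. On the other hand,
$$\sum_\sigma|\nabla(v\circ\sigma)|=2\E[|\omega|]\leq2\sqrt e.$$
So Proposition \ref{smooth}, applied at each time, gives $\|M\|\leq2^nn!\,I(t_1)$. Letting $\lambda$ increase to $\min\{\lambda_\gamma(g),0\}$, we obtain the inequality with $C=2^nn!\,\delta^{-n/2}$. Closed oriented hyperbolic manifolds have $\|M\|>0$, see \cite{Gr}, and the last assertions follow.
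\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $n\geq5$ and $\gamma>\frac4{n-2}$. We first note that every closed connected $n$-manifold contains a closed connected surface $S$, with trivial normal bundle, whose inclusion is surjective on $\pi_1$. Indeed, take an embedded wedge of circles generating the fundamental group. It has a neighborhood of the form $V\times D^{n-3}$, where $V$ is a possibly nonorientable three-dimensional handlebody, and we take $S=\partial V\times\{0\}$.

Let $B=M\times B\mathrm{Spin}$. Map it to $BO$ by the sum of the stable normal bundle $\nu_M$ and the universal spin bundle, and replace this map by a fibration. Then $M$ is a $B$-manifold, and $M\to B$ is $3$-connected. By assumption $\nu_N-f^*\nu_M$ admits a spin structure. So $N$ is also a $B$-manifold, and $\pi_1(N)\to\pi_1(B)$ is onto.

Choose $S\subset N$ as above, with tubular neighborhood $T$. Let $-N$ denote $N$ with the opposite $B$-structure. By Proposition \ref{top}(1), interior surgeries turn
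$$T\sqcup M\sqcup(-N)$$
into a $B$-manifold $W$ with $\partial W=\partial T$ such that $W\to B$ is $2$-connected. The boundary $\partial T=S\times\Sp^{n-3}$ is connected, and its fundamental group maps onto $\pi_1(B)=\pi_1(W)$. Hence $(W,\partial W)$ is $1$-connected, and by Proposition \ref{top}(2) only handles of index at least $2$ are needed. Since $S$ has codimension $n-2\geq3$, Theorem \ref{main-1} yields
$$\Lambda_\gamma(N')\geq\Lambda_\gamma(N),\qquad N'=(N\setminus\operatorname{int}T)\cup W.$$

The manifold $N'$ is $B$-bordant to $N\sqcup M\sqcup(-N)$, and hence to $M$. By Proposition \ref{top}(1), there is a bordism $U$ from $N'$ to $M$ such that $U\to B$ is $3$-connected. Then $(U,M)$ is $2$-connected and $(U,N')$ is $1$-connected. Applying Proposition \ref{top}(2) to $(U,M)$, we get a decomposition whose indices relative to $N'$ are at most $n-2$. Applying it next to $(U,N')$, we remove the handles of index $0$ and $1$, and the new handles have index at most $3\leq n-2$.

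Thus $M$ arises from $N'$ by surgeries on spheres $\Sp^k$ with $1\leq k\leq n-3$. Each surgery replaces a tubular neighborhood of such a sphere by $D^{k+1}\times\Sp^{n-k-1}$. Relative to its boundary, this manifold consists of two handles, of indices $k+1\geq2$ and $n$. So Theorem \ref{main-1} applies at every step, and
$$\Lambda_\gamma(M)\geq\Lambda_\gamma(N')\geq\Lambda_\gamma(N).$$

For (1), take $N=\Sp^n$ and $f$ constant. The equality follows from \eqref{AX}.

For (2), choose a surface $S\subset M$ as above. Let $N=S\times\Sp^{n-2}$, and let $f$ be the projection to $S$. Then $f^*TM$ is stably isomorphic to $TN$. As the sphere factor of a product metric shrinks, the Ricci curvature stays bounded below and the volume tends to zero. Hence $\Lambda_\gamma(M)\geq\Lambda_\gamma(N)\geq0$. The equality follows from the finiteness of $\pi_1$ in the theorem of \cite{AX1} quoted in Section 1.

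For (3), a homotopy equivalence between closed manifolds preserves the Stiefel-Whitney classes, by Wu's formula. So the comparison holds in both directions.
\end{proof}

\end{document}
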